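\documentclass[prd,aps,secnumarabic,nofootinbib,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ee}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Global attractors and a sharp no-hair threshold for hyperbolic inflation\\ with two scalar and two vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do and Kao found anisotropic power-law inflation in a model with two vector fields, a hyperbolic field space of curvature scale $L$, and the potential $V_{01}e^{\lambda\phi}+V_{02}\psi^n$. Their solution requires two relations among the couplings, one of which is $|n|=\lambda L$. We analyze the model nonlinearly, for general Bianchi type I data and without imposing these relations. For $\lambda\le\sqrt6$ and a radial gauge coupling above an explicit bound, we prove that an expanding solution with nonparallel vector fields isotropizes if and only if $|n|<\lambda L$. For $|n|>\lambda L$, every such solution approaches an explicit anisotropic power law. When both relations hold, the Do--Kao solution is unstable to a misalignment of the vector fields. For sufficiently large gauge coupling, all nonparallel data then converge to a different exact solution, which has orthogonal vector fields and about half the shear.
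\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Inflation is expected to erase the initial anisotropy of the universe. This expectation is the cosmic no-hair conjecture \cite{GH}, which Wald proved for expanding Bianchi models other than type IX with a positive cosmological constant \cite{Wald}. Kanno, Soda, and Watanabe showed that it can fail when the inflaton couples to a vector field through $f^2(\phi)F_{\mu\nu}F^{\mu\nu}$ \cite{KSW}.

Their model has been extended to several vector fields. Yamamoto, Watanabe, and Soda observed that vector fields coupled to one inflaton repel each other. They found a solution with two orthogonal fields and gave evidence that the dynamics minimizes the anisotropy \cite{YWS}. Nguyen and Do classified the power-law solutions with one scalar and three orthogonal vectors, and determined their linear stability within the diagonal ansatz \cite{ND}. Models with two scalars in a flat field space appear in Ref.~\cite{DKflat}. For isotropic cosmologies with exponential potentials, nonlinear convergence results were obtained by Shiu, Tonioni, and Tran \cite{STT}.

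Another extension uses the negatively curved field space of hyperbolic inflation \cite{Brown}. Chen and Soda coupled one vector field to the radial scalar $\phi$ \cite{CS}. Do and Kao then gave the angular scalar $\psi$ a potential $\psi^n$ and a coupling $\psi^m$ to a second vector field \cite{DK}. They obtained exact anisotropic solutions when
\begin{equation}\label{tuned}
|n|=\lambda L,\qquad |m|=\rho L,
\end{equation}
where $\lambda$ and $\rho$ are the exponents of the radial potential and the radial gauge coupling. They supported stability by an approximate linearization, which has three zero eigenvalues, and by numerical examples. Both checks keep the vector fields parallel.

We determine the late-time behavior for data of any size and orientation, both on and off the set \eqref{tuned}. The first relation in Eq.~\eqref{tuned} turns out to be a phase boundary. An arbitrarily small decrease of $|n|$ restores isotropy, however large the gauge couplings are, whereas an increase preserves the hair. On the set \eqref{tuned}, for large $\rho/\lambda$, we prove that the solution of Ref.~\cite{DK} attracts all parallel data with the same charge ratio, and that a different solution attracts all nonparallel data. The main difficulty is that the angular couplings are not exponential. Their slopes in an orthonormal field-space frame change with time and can become unbounded.

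The paper has four further parts. (i) Sec.~\ref{model} gives the field equations and several identities. (ii) Sec.~\ref{power} constructs the power-law states. (iii) Sec.~\ref{stab} proves the global results. (iv) Sec.~\ref{final} summarizes them and states their limits.

\section{The model}\label{model}

With $M_p=1$ and a canonical angular field, the action is
\begin{equation}\label{action}
\int d^4x\sqrt{-g}\Big[\frac R2-\frac12(\partial\phi)^2-\frac{L^2}{8}e^{2\phi/L}(\partial\psi)^2-V_1-V_2-\frac14\sum_{A=1,2}f_A^2F^A_{\mu\nu}F^{A\mu\nu}\Big],
\end{equation}
where
\begin{equation}
V_1=V_{01}e^{\lambda\phi},\qquad V_2=V_{02}\psi^n,\qquad f_1=f_{01}e^{\rho\phi},\qquad f_2=f_{02}\psi^m .
\end{equation}
We take $L,\lambda,\rho,V_{0A},f_{0A}>0$, $n,m<0$, and $\psi>0$. The field-space metric is the hyperbolic metric in horospherical coordinates. It is the $\phi\gg L$ form of the polar metric $d\phi^2+L^2\sinh^2(\phi/L)d\psi^2$, and it is the metric used for the solutions and dynamical systems of Refs.~\cite{CS,DK}. We treat it as exact and return to the polar metric in Sec.~\ref{final}.

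Let $ds^2=-dt^2+g_{ij}(t)dx^idx^j$, with $g_{ij}$ not necessarily diagonal and $\det g_{ij}=e^{6\alpha}$. The scalars and the vector potentials depend only on $t$. The vector equations then integrate to constant charges $D_A^i$, with energy densities $g_{ij}D_A^iD_A^j/(2f_A^2e^{6\alpha})$. We assume $D_A\ne0$, and we call a solution \emph{nonparallel} if $D_1$ and $D_2$ are linearly independent. All solutions are expanding, $H=\dot\alpha>0$, and start at $\alpha=0$. A prime denotes $d/d\alpha$.

Let $W_A=V_A/H^2$, and let $E_A$ be the energy density of vector $A$ divided by $H^2$. Put $W=W_1+W_2$ and $E=E_1+E_2$. In a parallel transported orthonormal frame, let $\Sigma$ be the shear matrix divided by $H$, with $|\Sigma|^2=\tr\Sigma^2$, and let $\ee_A$ be the unit vector along $D_A$. A solution \emph{isotropizes} if $\Sigma\to0$. We also define
\begin{gather}
y=2e^{-\phi/L},\qquad r=\frac\psi y,\qquad v=\frac{L\psi'}y,\qquad z_1=z=-\phi',\qquad z_2=\frac vr,\\
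\lambda_1=\lambda,\qquad \lambda_2=\frac{|n|}L,\qquad \kappa_1=\frac\rho\lambda,\qquad \kappa_2=\frac mn,\qquad k_A=2\kappa_A+1,\\
F_A=\lambda_A(W_A-2\kappa_AE_A),\qquad s_A=\ee_A\cdot\Sigma\ee_A,\qquad P_A=\ee_A\ee_A^T-\tfrac13\mathbb I,\qquad c=\ee_1\cdot\ee_2 .
\end{gather}
The constant $u_0$ of Ref.~\cite{DK} is $L^2r^2$; the symbol $\kappa_2$ has a different meaning there. With $\epsilon=-H'/H$ and $\gamma=3-\epsilon$, the field equations are
\begin{gather}
\tfrac12(z^2+v^2+|\Sigma|^2)+W+E=3,\qquad \epsilon=\tfrac12(z^2+v^2+|\Sigma|^2)+\tfrac23E,\qquad \gamma=W+\tfrac13E,\label{con}\\
z'=-\gamma z-\frac{v^2}L+F_1,\qquad v'=-\gamma v+\frac{zv}L+\frac{F_2}r,\qquad r'=\frac{v-rz}L,\label{sc}\\
\Sigma'=-\gamma\Sigma-2\sum_AE_AP_A,\qquad \ee_A'=\Sigma\ee_A-s_A\ee_A,\label{sh}\\
(\log W_A)'=2\epsilon-\lambda_Az_A,\qquad(\log E_A)'=2\epsilon-4+2s_A+2\kappa_A\lambda_Az_A .\label{en}
\end{gather}
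Equation \eqref{con} gives $|z|,|v|,|\Sigma|\le\sqrt6$, $W+E\le3$, and $0\le\epsilon\le3$. Thus $H$ decreases, and $V_A\le3H^2$ keeps $y$ and $\psi$ away from zero. Since $y'=yz/L$ and $\psi'=yv/L$, neither can diverge at finite $\alpha$. Every solution therefore exists for all $\alpha\ge0$, and $t\to\infty$ with $\alpha$.

We now collect the identities used below. For $|c|<1$, let $\bb_\pm$ be the unit vectors along $\ee_1\pm\ee_2$. In these directions Eq.~\eqref{sh} gives
\begin{equation}\label{angle}
c'=(1-c^2)(\Sigma_{++}-\Sigma_{--}).
\end{equation}
Next, set $G_A=W_A^{1-1/k_A}(2\kappa_AE_A)^{1/k_A}$ and $h_A=\log(2\kappa_AE_A/W_A)$. By Eq.~\eqref{en},
\begin{equation}\label{Gh}
(\log G_A)'=2\epsilon-\frac{4-2s_A}{k_A},\qquad h_A'=k_A\lambda_Az_A-4+2s_A .
\end{equation}
The possibly unbounded velocity $z_2$ has cancelled from the first equation. The quantity $G_A$ lies between $W_A$ and $2\kappa_AE_A$, and the arithmetic--geometric mean inequality gives
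\begin{equation}\label{amgm}
G_A\le(1-1/k_A)(W_A+E_A)\le3 .
\end{equation}
The first inequality is an equality only if $W_A=2\kappa_AE_A$.

For constants $R_0>0$ and $0<q\le1$, we introduce a cutoff and a truncated angular momentum,
\begin{equation}
\chi=\frac{R_0y^q}{\psi+R_0y^q},\qquad J=\chi rv,\qquad |J|\le R_0y^{q-1}|v| .
\end{equation}
Differentiating $J=(\chi\psi)(v/y)$ gives
\begin{equation}\label{J}
J'=-\gamma J+\chi F_2+\frac{\chi^2v^2+q(1-\chi)zJ}L .
\end{equation}
Finally, let $X_A=|2\kappa_AE_A-W_A|$ and $Q_A=X_A^2/(2\kappa_AE_A+W_A)$, so that $F_A\tanh(h_A/2)=-\lambda_AQ_A$. Equations \eqref{sc}, \eqref{Gh}, and \eqref{J} imply
\begin{align}
[z\tanh(h_1/2)]'&\le-\lambda_1Q_1+\tfrac12k_1\lambda_1z^2+C(|z|+v^2),\label{x1}\\
[J\tanh(h_2/2)]'&\le-\lambda_2\chi Q_2+\tfrac12k_2\lambda_2v^2+C(|J|+v^2),\label{x2}
\end{align}
where $C$ depends only on $L$. Since $X_A^2\le Q_A(X_A+6)$, we also have
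\begin{equation}\label{XQ}
X_A\le Q_A+\sqrt{6Q_A}.
\end{equation}

\section{Power-law solutions with orthogonal vector fields}\label{power}

The relations \eqref{tuned} read $\lambda_2=\lambda$ and $\kappa_1=\kappa_2\equiv\kappa$, and we then write $k=2\kappa+1$. In our variables, the solution of Ref.~\cite{DK} has $c=\pm1$, constant $r$, $H=\zeta/t$, and $\Sigma=(\eta/\zeta)\diag(-2,1,1)$, where
\begin{equation}\label{DKsol}
\zeta=\kappa+\frac16+\frac{4(1+r^2)}{3\lambda^2k},\qquad \eta=\kappa+\frac12-\zeta>0 .
\end{equation}

We look instead for states with orthogonal vector fields, at first for general couplings. Fix $\Lambda>0$. For $\{A,B\}=\{1,2\}$, put
\begin{equation}
g_A=k_A\epsilon-2,\qquad w_A=\max\{0,\ \tfrac34g_A,\ g_A+\tfrac12g_B\}.
\end{equation}
Let $\epsilon_*=1/\zeta_*$ be the positive root of
\begin{equation}\label{root}
\frac{2\epsilon}{\Lambda^2}+\sum_A\Big(k_A-\frac23\Big)w_A=1 .
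\end{equation}
The left side increases strictly from zero to infinity, so there is exactly one such root. From now on $g_A$ and $w_A$ are evaluated at $\epsilon_*$. With $w=w_1+w_2$ and $w_3=0$, define
\begin{equation}\label{star}
\gamma_*=3-\epsilon_*,\qquad z_*=\frac{2\epsilon_*}\lambda,\qquad \sigma_i=\frac23w-2w_i,\qquad E_{A*}=\gamma_*w_A,\qquad W_*=\gamma_*\Big(1-\frac w3\Big).
\end{equation}
The $\sigma_i$ will be the eigenvalues of $\Sigma$.

Suppose $k_1\ge k_2$; otherwise exchange the labels in this paragraph. If $g_1\le0$, then $w_1=w_2=0$. If $g_1>0\ge g_2+g_1/2$, then $(w_1,w_2)=(3g_1/4,0)$. In the remaining case, $w_A=g_A+g_B/2>0$ for both $A$. In each case
\begin{equation}\label{slack}
2-\sigma_A-k_A\epsilon_*\ge0,\quad\text{with equality if }w_A>0 .
\end{equation}
Solving Eq.~\eqref{root} in the three cases gives
\begin{equation}\label{zeta}
\zeta_*=\begin{cases}
2/\Lambda^2, & \Lambda^2k_1\le4,\\[3pt]
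\kappa_1+\dfrac16+\dfrac4{3\Lambda^2k_1}, & \Lambda^2k_1>4\ \text{ and }\ \kappa_1-\kappa_2\ge\dfrac12-\dfrac2{\Lambda^2k_1},\\[9pt]
\dfrac{k_1^2+k_1k_2+k_2^2-k_1-k_2+2/\Lambda^2}{3(k_1+k_2-1)}, & \text{otherwise}.
\end{cases}
\end{equation}
The shear is nonzero exactly when $\Lambda^2\max_Ak_A>4$.

Two consequences of Eq.~\eqref{root} will be needed. First, $\frac34(k_A-\frac23)g_A<1$, which means
\begin{equation}\label{lower}
\zeta_*>\kappa_A+\tfrac16\qquad(A=1,2).
\end{equation}
Second, Eq.~\eqref{slack} gives $\sum_i\sigma_i^2=-2\sum_Aw_A\sigma_A=2\sum_Aw_Ag_A$, and hence
\begin{equation}\label{fried}
6-\frac{4\epsilon_*^2}{\Lambda^2}-\sum_i\sigma_i^2=2\vartheta\gamma_*=2(W_*+E_{1*}+E_{2*}),\qquad \vartheta\equiv1+\frac23w .
\end{equation}
This is the Friedmann constraint for $z^2+v^2=4\epsilon_*^2/\Lambda^2$.

We use two choices of $\Lambda$. The first is $\Lambda=\lambda$, together with
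\begin{equation}\label{limit}
r=v=0,\qquad W_{1*}=\gamma_*\Big(\frac{z_*}\lambda+2\kappa_1w_1\Big),\qquad W_{2*}=2\kappa_2\gamma_*w_2 .
\end{equation}
This state lies on the singular boundary $r=0$ of Eq.~\eqref{sc}, so it can only be reached asymptotically. Its exponents equal those of the one-scalar solutions in Refs.~\cite{KSW,YWS,ND}, with gauge couplings $\rho$ and $\lambda m/n$.

The second choice applies on the set \eqref{tuned}. Whenever $\lambda_2=\lambda$, we have
\begin{equation}\label{r0}
\frac{W_2}{W_1}=\Big(\frac{r_0}r\Big)^{\lambda L},\qquad r_0\equiv\frac12\Big(\frac{V_{02}}{V_{01}}\Big)^{1/(\lambda L)} .
\end{equation}
Take $r$ constant, $v=rz_*$, $c=0$, and $\Lambda^2=\lambda^2/(1+r^2)$ with $\Lambda^2k>4$. Then $w_1=w_2>0$, and
\begin{equation}\label{new}
\zeta_*=\frac{3k^2-2k+2(1+r^2)/\lambda^2}{6k-3},\qquad \Sigma=\Big(\frac k{\zeta_*}-2\Big)\diag(-1,-1,2).
\end{equation}
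By construction, Eqs.~\eqref{con}, \eqref{sh}, and \eqref{en} hold with all normalized variables constant. The combination $z'+rv'=0$ is Eq.~\eqref{root}. The only remaining equation is $z'=0$, which by Eq.~\eqref{r0} reads
\begin{equation}\label{req}
\frac{1-2w_1/3}{1+(r_0/r)^{\lambda L}}=2\kappa w_1+\frac{z_*}\lambda+\frac{r^2z_*^2}{\lambda L\gamma_*}.
\end{equation}
As $\kappa\to\infty$, we have $\epsilon_*\to0$ and $2\kappa w_1\to1/2$, locally uniformly in $r$. The intermediate value theorem therefore gives a root $r_*\to r_0$ for large $\kappa$. We have obtained an exact solution in which both scalars roll and $\Sigma\simeq(6\kappa)^{-1}\diag(-1,-1,2)$. To leading order, its shear is half as large as that of the solution \eqref{DKsol}, and its symmetry axis expands fastest instead of slowest.

\section{Stability analysis}\label{stab}

We first note that the solution \eqref{DKsol} is unstable whenever it exists. Reversing $D_2$ if necessary, take $c$ near $1$. Close to that solution, $\Sigma_{++}-\Sigma_{--}$ is close to $-3\eta/\zeta<0$, so $1-c$ grows exponentially by Eq.~\eqref{angle}. Hence no nonparallel solution converges to it. At linear order, the angle between the vectors grows as $t^{3\eta}$. This is the repulsion described in Ref.~\cite{YWS}.

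We now find the actual late-time behavior according to the sign of $|n|-\lambda L$. In the first two cases, $C$ denotes positive constants that may depend on the solution.

\subsection{The case $|n|<\lambda L$}\label{A}

Put $\tilde\lambda=\min(\lambda,\sqrt6)$ and $\nu=\tilde\lambda L$, and assume $|n|<\nu$. Consider
\begin{equation}
\Theta=y^{-\nu}H^{-2}e^{-\tilde\lambda z/3}.
\end{equation}
Since $y$ is bounded below and $\nu\le\lambda L$, we have $W_1\le C\Theta$. Using $z'\le-\gamma z+\lambda W_1$ and $\tilde\lambda z\le6$, we find
\begin{equation}
(\log\Theta)'\ge\epsilon\Big(2-\frac{\tilde\lambda z}3\Big)-\frac{\lambda\tilde\lambda}3W_1\ge-C\Theta .
\end{equation}
Thus $(1/\Theta)'\le C$, and so $y^\nu\le C(1+\alpha)H^{-2}$. We now integrate $\psi'\le\sqrt6\,y/L$, using that $H$ decreases, and combine the result with $V_2\le3H^2$:
\begin{equation}
C^{-1}H^{-2/|n|}\le\psi\le C(1+\alpha)^{1+1/\nu}H^{-2/\nu}.
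\end{equation}
Because $|n|<\nu$, this bounds $H^{-1}$ by a power of $1+\alpha$. The same is then true of $y$ and $\psi$.

It follows that $\int_0^\alpha\epsilon=O(\log\alpha)$. The Cauchy--Schwarz inequality and $|\Sigma|^2\le2\epsilon$ give $\int_0^\alpha|\Sigma|=o(\alpha)$. Therefore
\begin{equation}
E_A\le CH^{-2}f_A^{-2}\exp\Big(-4\alpha+2\int_0^\alpha|\Sigma|\Big)\le e^{-4\alpha+o(\alpha)} .
\end{equation}
By Eq.~\eqref{sh}, $(e^{3\alpha}H\Sigma)'=O(e^{3\alpha}E)$. This is integrable, so $e^{3\alpha}H\Sigma$ is bounded. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{If $|n|<L\min(\lambda,\sqrt6)$, then for all $\rho>0$ and $m<0$ every solution isotropizes, with $|\Sigma|=O(\alpha^Ce^{-3\alpha})$. Moreover $t=O(\alpha^C)$, so the expansion is faster than any power of $t$.}

\subsection{The case $|n|>\lambda L$}\label{B}

Take $\Lambda=\lambda$ in Sec.~\ref{power}, and assume
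\begin{equation}\label{cond}
\zeta_*>\max\Big\{1,\ \frac13\Big(1+\frac2{\lambda L}\Big)\Big\}.
\end{equation}
The second entry is the exponent of hyperbolic inflation found in Ref.~\cite{CS}. By Eq.~\eqref{lower}, the condition holds for every $m$ if $\rho\ge\max(\lambda,1/L)$.

Let $(\mathrm I,\mathrm{II})$ be the ordering of $(1,2)$ with $k_{\rm I}\ge k_{\rm II}$, so that $w_{\rm I}\ge w_{\rm II}$. Condition \eqref{cond} implies
\begin{equation}\label{gaps}
\gamma_*>z_*/L,\qquad \gamma_*>2w_{\rm I}.
\end{equation}
The first inequality restates the second entry of Eq.~\eqref{cond}. For the other, $w_{\rm I}>0$ requires $k_{\rm I}>2/\epsilon_*>2$. Then Eq.~\eqref{root} gives $w_{\rm I}<3/4$, while $\gamma_*>2$.

Consider any nonparallel solution. We first show that $y\to\infty$. If $H\to0$, this follows from $V_1\le3H^2$. Otherwise $\epsilon$ is integrable, and $z\to0$ because $z'$ is bounded. Integrating the $z$ equation then gives $\int_\alpha^{\alpha+1}W_1\to0$. Since $W_1'$ is bounded, $W_1\to0$, and again $y\to\infty$.

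Choose $\lambda/\lambda_2<q_0<q<1$ and $R_0=1$ in the cutoff. If $\psi\le y^{q_0}$, then $1-\chi\le y^{q_0-q}$. If $\psi\ge y^{q_0}$, then $W_2\le3W_2/W_1\le Cy^{\lambda L-q_0|n|}$. Hence there is a $\beta>0$ such that
\begin{equation}\label{small}
|J|+(1-\chi)W_2\le Cy^{-\beta}.
\end{equation}
This is where $|n|>\lambda L$ is used.

As in Ref.~\cite{YWS}, we use an orthonormal frame $\bb_i$ with $\ee_{\rm I}=\bb_1$ and $\ee_{\rm II}=c\,\bb_1+\sqrt{1-c^2}\,\bb_2$. Equation \eqref{sh} gives $\bb_i'\cdot\bb_j=\Sigma_{ij}$ for $i<j$. Let $\Sigma_*$ be the matrix that equals $\diag(\sigma_{\rm I},\sigma_{\rm II},\sigma_3)$ in this frame. Its entries are in increasing order and differ by at most $2w_{\rm I}$. Therefore
\begin{equation}\label{rot}
-\tr(\Sigma_*'\Sigma)=2\sum_{i<j}(\Sigma_{*jj}-\Sigma_{*ii})\Sigma_{ij}^2\le2w_{\rm I}|\Sigma-\Sigma_*|^2 .
\end{equation}
By Eq.~\eqref{slack}, the quantities $\ell_A=2-k_A\epsilon_*-\ee_A\cdot\Sigma_*\ee_A$ satisfy
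\begin{equation}\label{ell}
\ell_{\rm I}\ge0,\qquad\ell_{\rm II}\ge2(w_{\rm I}-w_{\rm II})c^2 .
\end{equation}

Write $Y=(z,\Sigma)$, $Y_*=(z_*,\Sigma_*)$, and $Y\cdot Y_*=zz_*+\tr(\Sigma\Sigma_*)$. Define
\begin{gather}
j_0=6-Y\cdot Y_*,\qquad j=j_0-\frac{2\epsilon_*}{\lambda_2}J,\\
\Omega=W_1^{z_*/\lambda}\,G_1^{k_1w_1}G_2^{k_2w_2}(1-c^2)^{w_{\rm II}},\qquad \Phi=2\vartheta\log j-\log\Omega .
\end{gather}
The form of $\Phi$ is modeled on the monotone functions of Bianchi cosmology explained by Heinzle and Uggla \cite{HU}. The term $J$ adapts it to the power-law couplings. Since $|Y|^2\le6$, $|Y_*|^2<6$, and $J\to0$, the function $j$ eventually lies between two positive constants. Since $\Omega$ is bounded above, $\Phi$ is bounded below.

We now differentiate. From Eq.~\eqref{sh}, $[\log(1-c^2)]'=2(\Sigma_{22}-s_{\rm II})$. From Eq.~\eqref{root}, $z_*/\lambda+\sum_Ak_Aw_A=\vartheta$. Together with Eqs.~\eqref{en} and \eqref{Gh}, these give
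\begin{equation}
(\log\Omega)'=j_0-2\vartheta\gamma,\qquad\text{so that}\qquad j\Phi'=2\vartheta(j'+\gamma j)-jj_0 .
\end{equation}
Equations \eqref{sc}, \eqref{sh}, and \eqref{J}, with $6\gamma=6W+2E$, give
\begin{align}
j'+\gamma j={}&2\gamma_*(W+E)+\frac{z_*v^2}L-\tr(\Sigma_*'\Sigma)-2\sum_A\ell_AE_A\nonumber\\
&+2\epsilon_*(1-\chi)(W_2-2\kappa_2E_2)-\frac{2\epsilon_*}{\lambda_2L}\big[\chi^2v^2+q(1-\chi)zJ\big].
\end{align}
By Eqs.~\eqref{con} and \eqref{fried}, $2(W+E)=6-|Y|^2-v^2$ and $2\vartheta\gamma_*=6-|Y_*|^2$. Hence
\begin{equation}
4\vartheta\gamma_*(W+E)-j_0^2=-2\vartheta\gamma_*\big(|Y-Y_*|^2+v^2\big)-\big[Y_*\cdot(Y-Y_*)\big]^2 .
\end{equation}
Combining the last three displays with Eqs.~\eqref{small} and \eqref{rot}, we obtain
\begin{equation}\label{diss}
\frac{j\Phi'}{2\vartheta}\le-(\gamma_*-2w_{\rm I})|Y-Y_*|^2-\Big(\gamma_*-\frac{z_*}L\Big)v^2-2\sum_A\ell_AE_A-4\epsilon_*\kappa_2(1-\chi)E_2+Cy^{-\beta}.
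\end{equation}

By Eqs.~\eqref{gaps} and \eqref{ell}, every term on the right except the last is nonpositive. The last term tends to zero and $\Phi$ is bounded below, so the time average of $(z-z_*)^2$ tends to zero. Thus $(\log y)/\alpha\to z_*/L>0$. The last term is therefore integrable, and so is each of the others. The components of $Y$ in the frame $\bb_i$ have bounded derivatives, so $Y-Y_*\to0$. Equation \eqref{x2} now shows that $\chi Q_2$ is integrable. With Eq.~\eqref{XQ} and the integrability of $(1-\chi)(W_2+E_2)$, this gives $\int_\alpha^{\alpha+1}X_2\to0$.

To find the limits of the energies, take any sequence of unit intervals moving to infinity and translate them to $[0,1]$. The functions $W_1,E_1,G_2,c$ are bounded and have bounded derivatives, so they converge uniformly along a subsequence. Along it, $v\to0$ in mean square, while $W_2-G_2$ and $2\kappa_2E_2-G_2$ tend to zero in the mean. We may thus pass to the limit in the constraint and in the integrated $z$ and $\Sigma$ equations. The frame rotation drops out because the off-diagonal shear tends to zero. The limit functions satisfy $W_2=2\kappa_2E_2$, $\ell_AE_A=0$, and
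\begin{equation}
W+E=\vartheta\gamma_*,\qquad F_1=\gamma z_*,\qquad\sum_AE_A\ee_A\ee_A^T=\gamma\diag(w_{\rm I},w_{\rm II},0).
\end{equation}
In the last equation, the trace was fixed by the $33$ component of the shear equation. The first equation implies $\gamma=W+E/3>0$.

If $w_{\rm II}>0$, the $22$ and $12$ components force $c=0$. If $w_{\rm II}=0<w_{\rm I}$, the $22$ component and Eq.~\eqref{ell} force $E_{\rm II}=0$. If $w=0$, then $E=0$. In all cases $E_A=\gamma w_A$. The equations for $F_1$ and $W_2$ then give $W+E=\vartheta\gamma$, so $\gamma=\gamma_*$. The limit does not depend on the sequence, and therefore $W_1\to W_{1*}$, $E_1\to E_{1*}$, and $G_2\to W_{2*}$.

The constraint now gives
\begin{equation}
\tfrac12v^2+\Big[W_2+E_2-\frac{k_2}{k_2-1}G_2\Big]\to0 .
\end{equation}
By Eq.~\eqref{amgm} and its equality case, $v\to0$ and $X_2\to0$. Finally, $r'=(v-rz)/L$ implies $r\to0$, and $d(1/H)/dt=\epsilon\to\epsilon_*$ implies $Ht\to\zeta_*$.

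\medskip\noindent\textbf{Result 2.} \emph{If $|n|>\lambda L$ and Eq.~\eqref{cond} holds, every nonparallel solution converges to the state \eqref{star}, \eqref{limit} with $\Lambda=\lambda$. In particular, $Ht\to\zeta_*$ and the eigenvalues of $\Sigma$ tend to the $\sigma_i$. The limit is anisotropic if and only if $\lambda^2[1+2\max(\rho/\lambda,m/n)]>4$. If both $w_A>0$, the vector fields become orthogonal.}

\subsection{The case $|n|=\lambda L$}\label{C}

Here $\av{\cdot}$ denotes the average over $0\le\alpha\le T$. We take $q=1$, so that $|J|\le R_0|v|$ and
\begin{equation}\label{vir}
(z+J)'=F_1+\chi F_2-\gamma(z+J)-\frac{(1-\chi^2)v^2-(1-\chi)zJ}L .
\end{equation}
Since $z+J$ is bounded, the average of the right side tends to zero as $T\to\infty$.

Let $m$ be arbitrary for the moment, and suppose that a solution isotropizes. Then $\ee_A'\to0$. Integrate the shear equation over $[\alpha,\alpha+1]$, and take its diagonal component along a unit vector orthogonal to both $\ee_A(\alpha)$. This gives $\int_\alpha^{\alpha+1}E\to0$. Equations \eqref{Gh} and \eqref{amgm} then give $\limsup\av{z^2+v^2}\le4/k_1$, and hence $\liminf\av W\ge3-2/k_1$.

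Choose $R_0=r_0$. We have $\chi\ge1/2$ for $r\le r_0$, and $W_1\ge W_2$ for $r\ge r_0$. In both cases $W_1+\chi W_2\ge W/2$. Averaging Eq.~\eqref{vir} and applying the Cauchy--Schwarz inequality now gives a contradiction whenever
\begin{equation}\label{thr}
\frac{3\lambda}2>6\sqrt{\frac{1+r_0^2}{k_1}}+\frac1{k_1}\Big(\lambda+\frac{4+2r_0}L\Big).
\end{equation}

\medskip\noindent\textbf{Result 3.} \emph{If $|n|=\lambda L$ and Eq.~\eqref{thr} holds, no solution isotropizes, whatever the value of $m<0$.}

\medskip
We now impose both relations \eqref{tuned} and identify the attractor. Fix $\lambda$, $L$, $V_{01}$, and $V_{02}$, and let $\kappa$ be large. From here on, $C$, $O(\cdot)$, and $o(\cdot)$ are uniform over solutions, and the last two refer to $\kappa\to\infty$. Each estimate of an average holds for all sufficiently large $T$; how large may depend on $\kappa$ and on the solution. We first show that every solution visits a small neighborhood of one state. We then show that it is trapped there.

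Since $G_1\le3$, Eq.~\eqref{Gh} gives $\av{2\epsilon}\le(4+2\av{|\Sigma|})/k+o(1/k)$. It follows that $\av{|z|+|v|+|\Sigma|}=O(k^{-1/2})$, and therefore
\begin{equation}\label{eps}
\av{2\epsilon}\le4/k+o(1/k),\qquad\av W=3-o(1).
\end{equation}
Take $R_0=k^{1/4}$. Using Eq.~\eqref{r0} for $r\ge\sqrt{R_0}$, and $1-\chi\le r/R_0$ otherwise, we see that $(1-\chi)W_2=o(1)$ pointwise. The average of Eq.~\eqref{vir} then gives $2\kappa\av{E_1+\chi E_2}=3+o(1)$. By Eq.~\eqref{con}, these vector terms alone contribute $4/k+o(1/k)$ to $\av{2\epsilon}$. The remaining terms are nonnegative, so Eq.~\eqref{eps} forces
\begin{equation}\label{kin}
\av{z^2+v^2+|\Sigma|^2+(1-\chi)E_2}=o(1/k).
\end{equation}
Averaging Eqs.~\eqref{x1} and \eqref{x2} now gives $\av{Q_1+\chi Q_2}=o(1)$. Write $G=G_1+G_2$. By Eqs.~\eqref{XQ}, \eqref{eps}, and \eqref{kin},
\begin{equation}\label{bal}
\av{X_1+X_2+|G-3|}=o(1).
\end{equation}

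To resolve the shear at order $1/\kappa$, define $S=\kappa\Sigma+\frac13\sum_AG_AP_A$. It obeys
\begin{equation}\label{S}
S'=-3S+\kappa\epsilon\Sigma+\sum_A(G_A-2\kappa E_A)P_A+\frac13\sum_A(G_AP_A)' .
\end{equation}
The source terms satisfy $|G_A-2\kappa E_A|\le X_A$, $|(G_AP_A)'|\le C(\epsilon+1/k+|\Sigma|)$, and
\begin{equation}
\kappa\epsilon|\Sigma|\le C\kappa(z^2+v^2+|\Sigma|^2)+\tfrac13(3+X_1+X_2)|\Sigma| .
\end{equation}
Each bound has average $o(1)$, so Eq.~\eqref{S} gives $\av{|S|}=o(1)$.

Put $d=(G_1-G_2)/G\in(-1,1)$. For nonparallel solutions, Eqs.~\eqref{angle} and \eqref{Gh} become
\begin{align}
\kappa\,c'&=(1-c^2)\big[-\tfrac13Gc+S_{++}-S_{--}\big],\label{c}\\
\kappa k\,d'&=(1-d^2)\big[-\tfrac13G(1-c^2)d+\ee_1\cdot S\ee_1-\ee_2\cdot S\ee_2\big].\label{d}
\end{align}
The functions $-\log(1-c^2)$ and $-\log(1-d^2)$ are nonnegative. Averaging their derivatives gives
\begin{equation}
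\av{Gc^2+G(1-c^2)d^2}\le C\av{|S|}+o(1).
\end{equation}
With Eq.~\eqref{bal}, this yields $\av{c^2+d^2}=o(1)$.

There is therefore a time at which $k(z^2+v^2)$, $X_A$, $G-3$, $S$, $c$, and $d$ are all $o(1)$. At that time $W_A$ and $2\kappa E_A$ equal $3/2+o(1)$, and $r=r_0+o(1)$. Set
\begin{equation}
\mu=k^{-1/2},\qquad p_A=\mu h_A',\qquad U=(h_1,h_2,p_1,p_2,S,c,d),
\end{equation}
where $S$ is written in the frame $(\bb_+,\bb_-,\bb_+\times\bb_-)$. By Eq.~\eqref{Gh}, we have shown that $U=o(1)$ at some time.

It remains to find a basin of attraction whose size in $U$ does not depend on $\kappa$. The eleven components of $U$ determine the normalized state up to a rotation, through Eq.~\eqref{r0}, the definition of $S$, and
\begin{equation}
G_{1,2}=\tfrac12G(1\pm d),\qquad W_A=G_Ae^{-\mu^2h_A},\qquad 2\kappa E_A=W_Ae^{h_A},\qquad\lambda z_A=\mu p_A+\mu^2(4-2s_A).
\end{equation}
At $\mu=0$ the constraint reads $G=3$. By the implicit function theorem, it determines $G=3+O(\mu^2)$ smoothly near $(U,\mu)=(0,0)$. Here and below, $O(\mu^i)$ means $\mu^i$ times a smooth function of $(U,\mu)$. Thus $z$ and $v$ are $O(\mu)$, while $\Sigma$, $E$, $\epsilon$, and the rotation rate of the frame are $O(\mu^2)$.

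Equation \eqref{sc} gives $z_2'=-\gamma z_2+(2zz_2-z_2^2)/L+F_2/r^2$. Hence
\begin{gather}
\mu h_A'=p_A,\qquad p_A'=-3p_A-\mu^{-1}M_A(d)(e^{h_A}-1)+O(\mu),\label{osc}\\
S'=-3S-\sum_AG_A(e^{h_A}-1)P_A+O(\mu),\label{S2}
\end{gather}
where
\begin{equation}
M_1=\frac32\lambda^2(1+d),\qquad M_2=\frac{3\lambda^2(1-d)}{2r_0^2}\Big(\frac{1-d}{1+d}\Big)^{2/(\lambda L)} .
\end{equation}
Consider the stationary version of Eqs.~\eqref{c}, \eqref{d}, \eqref{osc}, and \eqref{S2}, with the $p_A$ equation multiplied by $\mu$. At $\mu=0$ it has the root $U=0$, with an invertible block triangular Jacobian. For small $\mu$ there is thus a locally unique fixed point $U_*=O(\mu)$. It has $p_{A*}=0$ and $h_{A*}=O(\mu^2)$.

Let a tilde denote the deviation from $U_*$. In Eq.~\eqref{osc} we may replace $e^{h_A}-1$ by $e^{h_A}-e^{h_{A*}}$. The remainder is still $O(\mu)$, and it now vanishes at $U_*$, so it is bounded by $C\mu|\tilde U|$. The energy
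\begin{equation}
\mathcal E=\sum_A\Big[\tfrac12p_A^2+M_A(d)\,e^{h_{A*}}\big(e^{\tilde h_A}-1-\tilde h_A\big)+\mu\tilde h_Ap_A\Big]
\end{equation}
is uniformly comparable to $\sum_A(p_A^2+\tilde h_A^2)$. In its derivative the terms of order $1/\mu$ cancel, and $d'=O(\mu^4)$. Therefore
\begin{equation}
\mathcal E'\le-\sum_A\big[2p_A^2+M_A\tilde h_A(e^{h_A}-e^{h_{A*}})\big]+C\mu|\tilde U|^2\le-C^{-1}\mathcal E+C\mu|\tilde U|^2 .
\end{equation}
If $|U|,|U_*|,\mu\le\delta$ with $\delta$ small, the mean value theorem applied to the other equations gives
\begin{equation}
|\tilde S'+3\tilde S|\le C(\sqrt{\mathcal E}+\delta|\tilde U|),\qquad
|\kappa\tilde c'+\tilde c|+|\kappa k\tilde d'+\tilde d|\le C(|\tilde S|+\delta|\tilde U|).
\end{equation}

Now let
\begin{equation}
\mathcal N=\max\{K^2\sqrt{\mathcal E},\ K|\tilde S|,\ |\tilde c|,\ |\tilde d|\},\qquad K\ge1,
\end{equation}
so that $|\tilde U|\le C\mathcal N$. If the second entry attains the maximum, then $\sqrt{\mathcal E}\le|\tilde S|/K$. If the third or fourth does, then $|\tilde S|\le\mathcal N/K$. Choose first $K$ large and then $\delta$ small, both independently of $\kappa$. The estimates above show that any entry attaining the maximum has derivative at most $-\mathcal N/(2\kappa k)$, once $\kappa$ is large.

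A sufficiently small sublevel set of $\mathcal N$, with level independent of $\kappa$, is therefore forward invariant. Inside it, $U\to U_*$ exponentially. For large $\kappa$, every nonparallel solution enters this set. This applies in particular to the exact solution \eqref{new}, which must therefore be $U_*$.

The argument also covers parallel charges. In that case $s_1=s_2$, so $d$ is a constant fixed by the charge ratio. The estimates up to $\av{|S|}=o(1)$ did not use independence of the charges. In the local analysis, drop Eqs.~\eqref{c} and \eqref{d}, and treat $d$ as a parameter in a compact subset of $(-1,1)$. Use a frame that contains $\ee_1$ and does not spin about it. The unique fixed point is invariant under rotations about $\ee_1$, so it is the axisymmetric solution \eqref{DKsol}.

\medskip\noindent\textbf{Result 4.} \emph{Assume Eq.~\eqref{tuned}. There is a $\kappa_0(\lambda,L,V_{01},V_{02})$ such that, for $\kappa\ge\kappa_0$, the normalized variables of every nonparallel solution converge exponentially in $\alpha$, up to rotations, to those of the single solution \eqref{new}, \eqref{req}. This solution is Lyapunov stable in these variables. For each $d_0<1$, after increasing $\kappa_0$, every parallel solution with $|d|\le d_0$ converges to the solution \eqref{DKsol} with}
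\begin{equation}
u_0=L^2r_0^2\Big(\frac{1+d}{1-d}\Big)^{2/(\lambda L)}+O(1/\kappa).
\end{equation}

\section{Conclusions}\label{final}

Results 1--3 give a sharp criterion. Suppose that $\lambda\le\sqrt6$, that $\rho\ge\max(\lambda,1/L)$, and that $\rho$ is large enough for Eq.~\eqref{thr}, which also implies $\lambda^2k_1>4$. Then, for all $n,m<0$ and every expanding nonparallel Bianchi type I solution,
\begin{equation}
\Sigma\to0\quad\Longleftrightarrow\quad|n|<\lambda L .
\end{equation}
Anisotropic hair thus survives on an open set of couplings, and the couplings of Ref.~\cite{DK} lie on its boundary. For example, take the values $\lambda=0.1$, $\rho=50$, $L=2$, and $m=-100$ used there. Every solution isotropizes if $-0.2<n<0$, and every nonparallel solution approaches an anisotropic power law if $n<-0.2$. Result 4 identifies the global attractor on the set \eqref{tuned} for large $\kappa$. It also shows how the charge ratio fixes the constant $u_0$, which Ref.~\cite{DK} leaves free.

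These statements concern the horospherical metric in Eq.~\eqref{action}. With the polar metric and the same signs of the couplings, a solution that stays in $\phi>0$ for all time has $3H^2\ge V_{01}$. Equations \eqref{con} and \eqref{sh} still hold, with $v$ redefined. Then $|\Sigma|^2$ is integrable and has a bounded derivative, so $\Sigma\to0$. In that version of the model, anisotropic inflation is necessarily transient.

Some questions remain open. We have not computed $\kappa_0$, so Result 4 does not certify a particular numerical example. For $|n|=\lambda L$ with $|m|\ne\rho L$, we have proved that hair persists under Eq.~\eqref{thr}, but not that the solution converges. We have not treated the steep range $\sqrt6L\le|n|<\lambda L$, or the range $|n|>\lambda L$ when Eq.~\eqref{cond} fails. Magnetic fluxes, inhomogeneous perturbations, and a phantom angular field are also outside the present analysis.

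\end{document}
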